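\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\V{\mathbb{V}}
\def\cov{\operatorname{cov}}
\def\sign{\operatorname{sign}}
\def\one{\mathbf{1}}
\def\ind{\perp\!\!\!\perp}

\title{\textbf{Formal benchmarking without linearity}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Calibrated sensitivity analyses bound unmeasured confounding by a multiple $\Gamma$ of the change caused by leaving out a measured covariate. The multiple is usually chosen by arguing that the unmeasured confounders are no stronger than some measured benchmarks. We ask which values of $\Gamma$ this argument supports in nonparametric models. In general it supports none. However, it supports a universal constant under an ordinal condition, which covers monotone regressions and generalized additive models with unknown link. Suppose the unmeasured confounders, of any dimension, would explain at most $k$ times as much as a benchmark if used in its place. We prove that their added explanatory power is then at most $(\sqrt{5/3}+\sqrt{5/3+k})^2$ times the leave-one-out gain, up to terms that vanish as the number of benchmarks grows. No multiple below $(1+\sqrt k)^2$ is valid, and this is the exact limiting value for monotone models with independent covariates and an additive observed regression. Equal strength therefore calls for $\Gamma$ between $4$ and $9$. Under monotone confounding, we also show that the leave-one-out effect differences model holds with $\Gamma=1+3k$, up to a correction that is identified for any number of benchmarks. The resulting bounds on the average treatment effect can be estimated with standard doubly robust methods.
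\end{abstract}

\section{Introduction}\label{sec:intro}

An observational study can adjust only for the covariates it records. A sensitivity analysis asks how much the omitted ones could matter, and its answer is useful only if the reader can judge how strong they might be. The most common way to make that judgment is to compare them with measured covariates, called \emph{benchmarks} \citep{imbens2003,altonji2005,hsu2013,cinelli2020}. \citet{mcclean2024} built this comparison into the model. Their \emph{calibrated sensitivity models} assume that
\begin{equation}\label{eq:csm}
U\le \Gamma M,
\end{equation}
where $U$ measures the effect of adding the unmeasured confounders $W$ to the covariates $X$, and $M$ measures the effect of adding a benchmark $X_j$ to the remaining covariates $X_{-j}$.

\bigskip

This leaves the choice of $\Gamma$. Researchers typically believe something like ``$W$ is no more important than the covariates we measured.'' That is a comparison on equal terms: $W$ would have done no more than $X_j$ had it been recorded instead. The two sides of \eqref{eq:csm} are not on equal terms, because $W$ is added to a set that already contains $X_j$. Deriving a bound like \eqref{eq:csm} from a comparison on equal terms is known as \emph{formal benchmarking}. \citet{cinelli2020} solved this problem for linear regression. \citet[Section 7]{mcclean2024} showed that their model can fail with $\Gamma=1$ even when $W$ and $X_j$ are exchangeable, and concluded that this criterion does not suit their models. To our knowledge, no value of $\Gamma$ has been derived from such a comparison in a nonparametric model.

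\bigskip

This paper derives one. Our contributions are as follows. First, we show that some restriction is unavoidable, and we identify one that suffices. It says that few units sit at a local peak or trough of the regression function. It involves only the ordering of regression values, so it needs no link function, and it leaves the dimension of $W$ and the way $W$ enters unrestricted.

\bigskip

Second, under this restriction we prove a formal benchmarking theorem for explained variation (Theorem~\ref{thm:main}). If $W$ is at most $k$ times as strong as the benchmarks, then \eqref{eq:csm} holds with $\Gamma=(\sqrt{5/3}+\sqrt{5/3+k})^2$, up to terms that vanish as the number $q$ of benchmarks grows. When the observed regression is additive and the covariates are independent, we find the exact limiting constant for monotone models, $\Gamma=(1+\sqrt k)^2$ (Theorem~\ref{thm:exact}). Thus the linear rule $\Gamma=k$ can be too small by a factor of four at $k=1$, \emph{even if the observed regression is exactly linear}. If strength is instead compared in the model containing all variables, a ratio $K$ costs $\Gamma$ of order $K^2$, and calibration breaks down near $K=\sqrt q$. We show that both orders are correct, the second up to a logarithmic factor.

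\bigskip

Third, we treat the effect differences model of \citet{mcclean2024}, in which $U$ is the bias itself. Under monotone confounding it holds with $\Gamma=1+3k$ for a weighted version of the bias, with any number of unmeasured confounders and any number of benchmarks (Theorem~\ref{thm:fx}). The weights are identified, so the correction needed for the unweighted bias is a function of the observed data distribution.

\subsection{Structure of the paper}

Section~\ref{sec:setup} gives the setup and reviews earlier work. Section~\ref{sec:premises} formalizes comparisons on equal terms and introduces the ordinal restriction. Section~\ref{sec:id} contains the main results and the lower bounds. Section~\ref{sec:est} covers estimation, Section~\ref{sec:ill} revisits two published examples, and Section~\ref{sec:disc} discusses what remains open. All proofs are in the supplementary materials.

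\section{Setup and background}\label{sec:setup}

\subsection{Notation}

We write $\|f\|^2=\E(f^2)$, $\|f\|_\infty$ for the essential supremum of $|f|$, $\V$ for variance, $\P_n$ for a sample average, and $z_+=\max(z,0)$. All variables take values in standard Borel spaces, so a single covariate may be categorical or a vector. The benchmarks are $X_j$ for $j\in J\subseteq\{1,\dots,d\}$, with $q=|J|$. The other covariates are $X_{-J}$.

\subsection{Data, assumptions, and omitted variable bias}

We observe covariates $X=(X_1,\dots,X_d)$, a binary treatment $A$, and a bounded outcome $Y$. We do not observe $W$. For a subvector $T$ of $(X,W)$, let $\pi_a(T)=\P(A=a\mid T)$. Two assumptions hold throughout.

\begin{assumption}\emph{Consistency and latent ignorability:} $Y=Y^A$, and $Y^a\ind A\mid X,W$ for $a\in\{0,1\}$.\end{assumption}

\begin{assumption}\emph{Positivity:} $\varepsilon\le\pi_1(X,W)\le1-\varepsilon$ for some $\varepsilon>0$.\end{assumption}

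The target is the average treatment effect (ATE), $\psi_*=\E(Y^1-Y^0)$. Define the \emph{long} weight and regression,
\[
\alpha=\frac{A}{\pi_1(X,W)}-\frac{1-A}{\pi_0(X,W)},\qquad \mu=\E(Y\mid A,X,W).
\]
For a bounded function $f$ of $(A,X,W)$, write $f_T=\E(f\mid A,T)$. By Bayes' rule, $\alpha_T=A/\pi_1(T)-(1-A)/\pi_0(T)$. Hence $\psi_T=\E(\alpha_T\mu_T)$ is the mean difference adjusted for $T$, and $\psi_*=\psi_{X,W}$. We abbreviate $\psi=\psi_X$ and $\psi_{-j}=\psi_{X_{-j}}$. If $T'$ contains $T$, iterated expectations give
\begin{equation}\label{eq:ovb}
\psi_{T'}-\psi_T=\E\{(\alpha_{T'}-\alpha_T)(\mu_{T'}-\mu_T)\}.
\end{equation}
This is the omitted variable bias formula of \citet{chernozhukov2022}.

\subsection{Benchmarking}

In a linear projection with $W$ orthogonalized against $X$, explained variances add. The variance explained by $W$ is then the same whether or not $X_j$ is included. \citet{cinelli2020} use this fact, with a correction for conditioning on the treatment, to turn comparisons on equal terms into bounds. \citet{altonji2005}, \citet{oster2019} and \citet{diegert2025} study other comparisons in linear or linear index models.

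Nonparametric methods instead take a ratio like $U/M$ as the sensitivity parameter \citep{chernozhukov2022,mcclean2024,huang2025}. In the example of \citet[Appendix F]{wang2026}, such ratios differ from one for a confounder and a covariate of comparable strength. The obstacle is interaction. \citet{cox1984} advised that large interactions tend to accompany large main effects, and our results can be read as a quantitative form of that advice. For linear regression, \citet{das2011} bound joint explained variance by separate explained variances using eigenvalues of the covariance matrix.

Our proofs borrow two ideas. For a monotone Boolean function, the total influence of the coordinates equals a correlation with their sum, and is therefore small \citep{bshouty1996}; \citet{diakonikolas2010} use a local version of this argument. We combine this idea with resampling one coordinate at a time, as in the exchangeable pairs of \citet{chatterjee2007}. The new step is to apply it to the \emph{unexplained} part of a regression, which is not monotone. This gives a relative bound in place of an absolute one.

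\section{Comparisons on equal terms: premises and interpretation}\label{sec:premises}

\subsection{Two ways to compare}

For $f\in\{\alpha,\mu\}$, or any bounded $f$, define
\begin{align*}
U&=\|f-f_X\|^2, & M_j&=\|f_X-f_{X_{-j}}\|^2,\\
S_j&=\|f_{X_{-j},W}-f_{X_{-j}}\|^2, & L_j&=\|f-f_{X_{-j},W}\|^2 .
\end{align*}
Here $U$ is unmeasured confounding and $M_j$ is the leave-one-out gain from $X_j$. The quantity $S_j$ is the gain from $W$ when it is \emph{substituted} for $X_j$, and $L_j$ is the strength of $X_j$ in the \emph{long} model. Only $M_j$ is identified. Let $M$, $S$ and $L$ be the averages over $j\in J$. We write $M(f)$, and so on, when the function matters. Splitting $\|f-f_{X_{-j}}\|^2$ in two orders gives
\begin{equation}\label{eq:pyth}
U+M=S+L .
\end{equation}

There are two comparisons on equal terms:
\[
\text{substitution: } S\le kM,\qquad\qquad \text{long model: } U\le KL .
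\]
The first is the nonparametric analogue of the premise of \citet{cinelli2020}. By \eqref{eq:pyth}, the two coincide when $k=K=1$. They hold with equality if swapping $W$ with any one benchmark leaves the law of $(X,W,A,Y)$ unchanged. They also hold with $k=K=1$ if no benchmark could be traded for $W$ to improve the fit. This formalizes the claim that the most important covariates were measured.

The second comparison is convenient when there are several unmeasured confounders. Suppose $W$ has $m$ components that are independent given $(A,X)$, each with long model strength at most $L$. Then $U\le mL$ by the Efron--Stein inequality.

\subsection{Example: benchmarking can fail completely}

\begin{proposition}[No unrestricted benchmarking]\label{prop:parity}
For every $q$ and every $\varepsilon\in(0,1/2)$, there is a law with binary outcome in which $X_1,\dots,X_q,W$ are independent, swapping any two of them leaves the law of $(X,W,A,Y)$ unchanged, $X\ind(A,Y)$, and $\psi-\psi_*=1-2\varepsilon$.
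\end{proposition}

Every leave-one-out measure of confounding is zero here, including explained variation, so no finite $\Gamma$ is valid. The example uses the parity of all the variables. For parity, every unit is at a local peak or trough of the regression. The next definition rules this out.

\subsection{Balanced functions}

For $j\in J$, draw $X_j'$ as a conditionally independent copy of $X_j$ given $(A,X_{-j},W)$. Let $f^{(j)}$ be $f$ evaluated with $X_j'$ in place of $X_j$.

\begin{definition}\label{def:bal}
An \emph{orientation} of $f$ is a collection of measurable functions $s_j=s_j(X_j,X_j';A,X_{-j},W)\in\{-1,0,1\}$, antisymmetric in their first two arguments, such that $s_j\cdot(f-f^{(j)})=|f-f^{(j)}|$. Let
\[
\xi_j=\E(s_j\mid A,X,W),\qquad \xi=\frac1q\sum_{j\in J}\xi_j .
\]
We call $f$ \emph{$(\delta,\tau)$-balanced} if some orientation satisfies $\P(|\xi|>\delta)\le\tau$.
\end{definition}

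The variable $\xi_j$ is the centered rank of a unit among those who differ from it only in $X_j$. Balance says that most units rank high on some benchmarks and low on others. It is preserved by monotone transformations of $f$. In particular, $\alpha$ is balanced whenever $\pi_1(X,W)$ is.

To give examples, let $V=(A,X_{-J},W)$. Call $f$ \emph{ordinally separable} if, for each $j\in J$, it depends on $X_j$ through a real score $r_j(X_j;V)$ and is nondecreasing in that score. Monotone functions qualify. So does
\[
f=G\Big\{\sum_{j\in J}r_j(X_j;V);\,V\Big\}
\]
for any nondecreasing link $G(\cdot\,;V)$ and arbitrary functions $r_j$. Thus $W$ may change the link and may change the size, shape and sign of every effect.

Let $I_r(q)$ be the largest average sensitivity of the sign of a degree $r$ polynomial on $\{-1,1\}^q$, that is, the expected number of single coordinate flips that change it. Finally, let $\P^*$ be the law that keeps $(X,W)$ but makes $A$ an independent fair coin.

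\begin{proposition}[Sufficient conditions for balance]\label{prop:bal}
Let $\delta>0$.
\begin{enumerate}
\item[(a)] Suppose $f$ is ordinally separable and, given $V$, the law of each benchmark given the others depends only on its neighbors in a graph of maximum degree $\Delta$. Then $f$ is $(\delta,\tau)$-balanced with $\tau=2\exp[-q\delta^2/\{2(\Delta+1)\}]$. Independent benchmarks have $\Delta=0$.
\item[(b)] Suppose that, given $V$, $f$ is monotone in each benchmark and the benchmarks are nonsingular Gaussian. Suppose their precision matrix, scaled to have unit diagonal, has eigenvalues at most $\Lambda$. Then one can take $\tau=2\exp\{-\pi q\delta^2/(4\Lambda)\}$.
\item[(c)] Suppose that, given $V$, the benchmarks are independent uniform signs and $f$ is a monotone function of a polynomial of degree at most $r$ in them. Then one can take $\tau=\{1+I_r(q)\}/(4q\delta^2)$.
\item[(d)] Suppose $f$ is $(\delta,\tau)$-balanced under $\P^*$, and changing $X_j$ alone moves $\operatorname{logit}\pi_1(X,W)$ by at most $\beta_j$. Then $f$ is $(\delta+\sum_{j\in J}\beta_j/(2q),\,2\tau)$-balanced.
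\end{enumerate}
\end{proposition}

Part (b) allows strong correlation; any positive equicorrelation has $\Lambda\le2$. Part (c) allows the direction of one effect to depend on the other benchmarks. For fixed $r$ we have $I_r(q)=o(q)$ \citep{diakonikolas2010}, and a recent preprint proves $I_r(q)\le8r\sqrt q$ \citep{openai2026}. Part (d) lets the distributional conditions be imposed on the covariates without conditioning on treatment. For example, if the logit is $r_0(X_{-J},W)+\sum_j r_j(X_j)$ and $(X,W)$ has product support, then positivity gives $\sum_j\beta_j\le2\log(1/\varepsilon)$.

\section{Partial identification}\label{sec:id}

\subsection{Explained variation}

Throughout, let
\[
c=\sqrt{5/3},\qquad \Gamma(k)=\big(c+\sqrt{c^2+k}\,\big)^2,\qquad B=\|f-f_X\|_\infty .
\]

\begin{theorem}[Nonparametric formal benchmarking]\label{thm:main}
If $f$ is $(\delta,\tau)$-balanced, then
\begin{equation}\label{eq:main}
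L\le M+2c\sqrt{UM}+2\delta U+2B^2\tau .
\end{equation}
Consequently:
\begin{enumerate}
\item[(i)] If $S\le kM$ and $2\delta<1$, then
\[
\sqrt U\le\frac{\sqrt{\Gamma(k)M}}{1-2\delta}+B\sqrt{\frac{2\tau}{1-2\delta}} .
\]
\item[(ii)] If $U\le KL$ and $2K\delta<1$, then
\[
\sqrt U\le\frac{cK+\sqrt{c^2K^2+K}}{1-2K\delta}\sqrt M+B\sqrt{\frac{2K\tau}{1-2K\delta}} .
\]
\end{enumerate}
If $f$ is instead $(\delta,\tau)$-balanced under $\P^*$ and $U\le KL$, then (ii) holds with $K/\varepsilon$ in place of $K$.
\end{theorem}

Inequality \eqref{eq:main} is the core of the result. It says that $W$ can mask the strength of the benchmarks, but only by about the geometric mean of $U$ and $M$. The constant does not depend on the dimension or law of $W$, on smoothness, or on a link function. The last statement of the theorem removes the condition on the propensity score in Proposition~\ref{prop:bal}(d), at the price of a constant that depends on $\varepsilon$.

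Combining (i) with \eqref{eq:ovb} and the Cauchy--Schwarz inequality bounds the ATE.

\begin{corollary}[Bounds on the ATE]\label{cor:ate}
Suppose $\alpha$ and $\mu$ are $(\delta,\tau)$-balanced with $\delta<1/2$, and both satisfy $S\le kM$. Let $\Gamma=\Gamma(k)/(1-2\delta)^2$ and $\rho_f\ge\|f-f_X\|_\infty\sqrt{2\tau/(1-2\delta)}$. Then
\begin{equation}\label{eq:ate}
|\psi_*-\psi|\le\big\{\sqrt{\Gamma M(\alpha)}+\rho_\alpha\big\}\big\{\sqrt{\Gamma M(\mu)}+\rho_\mu\big\}.
\end{equation}
\end{corollary}

The supremum norms are at most $1/\varepsilon$ for $\alpha$ and the range of $Y$ for $\mu$. Under Proposition~\ref{prop:bal}(a) or (b), the terms $\rho_f$ are exponentially small in $q$. Since $\Gamma(1)\approx8.55$, a confounder exchangeable with many benchmarks causes bias of at most $9\sqrt{M(\alpha)M(\mu)}$ plus an exponentially small term. This is the formal benchmarking property of \citet[Property 1]{mcclean2024}, with $9$ in place of $1$.

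\subsection{The exact constant and lower bounds}

In the setting closest to linear regression, a different argument gives the exact limiting constant.

\begin{theorem}[Additive observed regression]\label{thm:exact}
Suppose that, given $(A,X_{-J})$, the benchmarks and $W$ are mutually independent, the benchmarks are real valued, $f$ is nondecreasing in each of them, and $f_X$ is additive in them. Then
\[
U\le\sqrt U\big(\sqrt S+\sqrt M\big)+3B^2q^{-1/4}.
\]
In particular, if $S\le kM$ and $B^2/U$ stays bounded as $q\to\infty$, then $U\le\{1+o(1)\}(1+\sqrt k)^2M$.
\end{theorem}

Additivity is required only of the observed regression, where it can be checked. The long regression may contain any interactions with $W$ that preserve monotonicity in the benchmarks. The next result shows that the constant is attained, and that the other features of Theorem~\ref{thm:main} are needed.

\begin{proposition}[Lower bounds]\label{prop:lower}
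Let $q\ge1$. In (a), (c) and (d), $f=\mu$ and treatment is an independent fair coin.
\begin{enumerate}
\item[(a)] For every $k\ge0$, there is a law satisfying the conditions of Theorem~\ref{thm:exact} in which $f_X$ is linear, $S=kM$, and $U=(1+\sqrt k)^2M=B^2/3$. In this law $U=KL=4K^2M$ with $K=(1+\sqrt k)/2$.
\item[(b)] For every $k>0$ and $\delta>0$, there is a sequence of laws in which $\alpha$ and $\mu$ are $(\delta,4e^{-q\delta^2/8})$-balanced and satisfy $S\le kM$, both have $B^2/U\to3$, and $|\psi_*-\psi|/\sqrt{M(\alpha)M(\mu)}\to(1+\sqrt k)^2$.
\item[(c)] For odd $q$, there is an ordinally separable $f$ of independent variables with $U\le\sqrt{2q}\,L$, $U=B^2=1$, and $M=0$.
\item[(d)] For every $t\in(0,1)$, there is a bounded, symmetric, monotone $f$ of independent and identically distributed $X_1,\dots,X_q,W$ with $U=M/t=t^{q+1}(1-t)$.
\end{enumerate}
\end{proposition}

By (a) and (b), the best constant in Theorem~\ref{thm:main}(i) and Corollary~\ref{cor:ate} lies between $(1+\sqrt k)^2$ and $\Gamma(k)$. These have ratio tending to one as $k\to\infty$. For large $K$, the best multiple in Theorem~\ref{thm:main}(ii) lies between $4K^2$ and about $20K^2/3$.

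With independent benchmarks and $\delta=1/(4K)$, the remainder in (ii) vanishes when $K=o(\sqrt{q/\log q})$. Part (c) shows that measured confounding can carry no information at $K=\sqrt{2q}$. Part (d) shows that a remainder is needed for every $q$, and that it cannot decay faster than exponentially.

\subsection{Effect differences}

We now bound the bias directly by $M_\psi=\max_{j\in J}|\psi-\psi_{-j}|$, as in the first model of \citet{mcclean2024}. Signed effects can cancel, so this requires monotonicity in the unmeasured confounders as well. In return, a single benchmark suffices.

As in linear benchmarking, we work with the part of $W$ that the benchmarks do not explain. A \emph{residual} is a variable $R$ such that $W$ is a function of $(A,X,R)$ and $R\ind X_j\mid A,X_{-j}$ for each $j\in J$. One can take $R=W$ if $W$ has this independence. Otherwise one can use the successive conditional ranks of the components of $W$ given $(A,X)$. We regard $\pi_1(X,W)$, $\alpha$ and $\mu$ as functions of $(A,X,R)$.

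\begin{assumption}\label{as:mono}
\emph{Monotone confounding:} The benchmarks are real valued. Each of $\pi_1$ and $\mu$ is monotone in each benchmark, in a direction that does not depend on the other arguments. Both are nondecreasing in each coordinate of the vector $R$, which is associated given $(A,X)$.
\end{assumption}

A random vector is \emph{associated} if any two bounded nondecreasing functions of it have nonnegative covariance. This holds for scalars and for vectors with independent coordinates \citep{esary1967}. Replacing $Y$ by $-Y$ covers confounding in the opposite direction. Assumptions of this kind are known to determine the sign of the bias \citep{vanderweele2008}. We use them to bound its size.

By \eqref{eq:ovb}, $\psi-\psi_*=\E(b)$, where $b=\cov(-\alpha,\mu\mid A,X)$. The effect of substituting $R$ for $X_j$ is
\[
D_j=\E\big[\cov\{\E(\alpha\mid A,X_{-j},R),\,\E(\mu\mid A,X_{-j},R)\mid A,X_{-j}\}\big],
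\]
which equals $\psi_{X_{-j},W}-\psi_{-j}$ when $R=W$.

Let $\zeta_j$ be the conditional rank of $X_j$ given $(A,X_{-j})$, with ties broken at random so that it is uniform on $(0,1)$. If $X_j$ moves $\pi_1$ and $\mu$ in the same direction, set
\[
\omega_j=\E\{6\zeta_j(1-\zeta_j)\mid A,X\}.
\]
Otherwise set $\omega_j=1$. Let $\omega$ be the average of the $\omega_j$ over $J$. Given the directions, these weights are identified, and they have mean one.

\begin{theorem}[Effect differences]\label{thm:fx}
Under Assumption~\ref{as:mono}, $b\ge0$ and, for every $j\in J$,
\begin{equation}\label{eq:fx}
\E(\omega_jb)\le|\psi-\psi_{-j}|+3|D_j| .
\end{equation}
If $|D_j|\le kM_\psi$ for all $j\in J$, then for every $\kappa>0$,
\begin{equation}\label{eq:fx2}
0\le\psi-\psi_*\le\frac{1+3k}{\kappa}M_\psi+\operatorname{range}(Y)\,\E\Big\{\frac{(1-\omega/\kappa)_+}{\pi_A(X)}\Big\}.
\end{equation}
\end{theorem}

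The theorem places no condition on the dependence among measured covariates, and the right side of \eqref{eq:fx2} is identified. Its last term charges only units that are extreme on many benchmarks at once. Two cases are simple.

Suppose the benchmarks are discrete, and every possible value has conditional probability at least $p\le1/2$. Then $\omega\ge p(3-2p)$, so the effect differences model holds exactly with $\Gamma=(1+3k)/\{p(3-2p)\}$.

Suppose instead that the benchmarks satisfy the graphical condition of Proposition~\ref{prop:bal}(a) given $(A,X_{-J})$. Then
\begin{equation}\label{eq:omega}
\P(\omega<1-\delta)\le\exp[-8q\delta^2/\{9(\Delta+1)\}].
\end{equation}
So the model holds with $\Gamma=(1+3k)/(1-\delta)$, up to an exponentially small term. Equal strength gives $\Gamma\approx4$, which cannot be improved by much.

\begin{proposition}\label{prop:fxlower}
For every $q$, there is a sequence of laws satisfying Assumption~\ref{as:mono} in which $W$ is exchangeable with each benchmark, $|D_j|/M_\psi\to1$, and both $\E(\omega_jb)/M_\psi$ and $(\psi-\psi_*)/M_\psi$ converge to $5/2$.
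\end{proposition}

\section{Estimation and inference}\label{sec:est}

When the last term of \eqref{eq:fx2} is zero, Theorem~\ref{thm:fx} yields an effect differences model with a known $\Gamma$. The methods of \citet[Theorem 1]{mcclean2024} then apply under their conditions.

For the bound \eqref{eq:ate}, we use the orthogonal scores of \citet{chernozhukov2022}. Writing $\alpha_T(a)$ and $\mu_T(a)$ for the values at $A=a$, let
\begin{gather*}
\varphi=\mu_X(1)-\mu_X(0)+\alpha_X(Y-\mu_X),\\
\lambda^\alpha_T=2\{\alpha_T(1)-\alpha_T(0)\}-\alpha_T^2,\qquad \lambda^\mu_T=2Y\mu_T-\mu_T^2,\qquad
\varphi_f=\lambda^f_X-\frac1q\sum_{j\in J}\lambda^f_{X_{-j}} .
\end{gather*}
Then $\E\varphi=\psi$ and $\E\varphi_f=M(f)$. Fix $\Gamma$, $\rho_\alpha$ and $\rho_\mu$, and let $\mathcal U=\psi+m_\alpha m_\mu$ be the upper bound, where $m_f=\sqrt{\Gamma M(f)}+\rho_f$. Define $\widehat{\mathcal U}$ by replacing $\psi$ and $M(f)$ with $\P_n\widehat\varphi$ and $(\P_n\widehat\varphi_f)_+$. Here $\P_n$ averages over $n$ independent observations, and the nuisance functions are fitted on a separate sample.

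\begin{proposition}\label{prop:est}
Fix the law of the data, and suppose $M(\alpha),M(\mu)>0$. Suppose the estimators of $\alpha_T$ and $\mu_T$, for $T=X$ and each $T=X_{-j}$, are uniformly bounded and have $L_2$ error $o_{\P}(n^{-1/4})$. Then
\[
\widehat{\mathcal U}-\mathcal U=(\P_n-\E)\Big[\varphi+\frac{\sqrt\Gamma}{2}\Big\{\frac{m_\mu\varphi_\alpha}{\sqrt{M(\alpha)}}+\frac{m_\alpha\varphi_\mu}{\sqrt{M(\mu)}}\Big\}\Big]+o_{\P}(n^{-1/2}).
\]
\end{proposition}

This is a routine calculation, and the lower bound is handled in the same way. It gives Wald limits that account for the estimation of measured confounding. Because $M$ is an average, no benchmark needs to be separated from the others.

\section{Illustration}\label{sec:ill}

\citet[Section 7]{mcclean2024} give an example with exchangeable $X$ and $W$ in which the bias is $\log3/(2-\log3)\approx1.22$ times the leave-one-out change. Our results put that number in context. The ratio can be infinite without restrictions, and it can reach $5/2$ under monotone confounding with any number of benchmarks. Under Assumption~\ref{as:mono} with $k=1$, its weighted version is at most $4$.

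In their analysis of smoking and birth weight, the estimated effect is $-264$ grams and the largest leave-one-out change is $36.5$ grams. The confidence interval reaches zero at $\Gamma\approx4$, and the estimated bounds do so at $\Gamma=7.24$. Suppose Assumption~\ref{as:mono} holds, and take $\kappa=1$ and ignore the last term in \eqref{eq:fx2}. These thresholds then correspond to $k\approx1$ and $k\approx2.1$. So robustness to four times the measured confounding certifies significance against a confounder about \emph{as strong as} the best benchmark, in the substitution sense. We have not checked the assumption or estimated $\omega$ in those data, so this calculation only illustrates the change of scale.

\section{Discussion: what remains open}\label{sec:disc}

Calibrated sensitivity models can be derived from the comparisons that researchers usually have in mind, without assuming linearity. The cost is a constant factor. The comparisons themselves remain untestable. They are also only as informative as the benchmarks: if the benchmarks are irrelevant, then $S=U$, and the premise merely restates the conclusion.

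\bigskip

Three questions remain. First, the constant in Theorem~\ref{thm:main} is not exact. We conjecture that Theorem~\ref{thm:exact} holds without additivity, but have not proved it. Likewise, the best constant in \eqref{eq:fx} at equal strength is only known to lie between $5/2$ and $4$. Second, the tail bounds in Proposition~\ref{prop:bal} make the remainder in Corollary~\ref{cor:ate} small only with several hundred benchmarks or more. With few benchmarks, Theorem~\ref{thm:fx} is the more useful result. Third, we have not treated models based on worst case odds ratios.

\newpage
\appendix
{\huge\noindent\textbf{Supplementary Materials}}

\bigskip
\noindent Appendix~\ref{app:prem} proves the results in Section~\ref{sec:premises}. Appendices~\ref{app:main}, \ref{app:exact} and \ref{app:fx} prove Theorems~\ref{thm:main}, \ref{thm:exact} and \ref{thm:fx}, together with the corresponding lower bounds. Appendix~\ref{app:est} proves Proposition~\ref{prop:est}.

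We use two standard inequalities \citep{boucheron2013}. Hoeffding's lemma states that a centered variable $Z$ in an interval of length $\ell$ has $\E e^{tZ}\le e^{t^2\ell^2/8}$. Gaussian concentration states that an $\ell$-Lipschitz function of a standard normal vector deviates from its mean by more than $\delta$ with probability at most $2e^{-\delta^2/(2\ell^2)}$.

\section{Results in Section~\ref{sec:premises}}\label{app:prem}

\subsubsection*{Proof of Proposition~\ref{prop:parity}}

Let $X_1,\dots,X_q,W$ be independent uniform signs, and let $\chi=W\prod_jX_j$. Set $\pi_1=1/2+(1/2-\varepsilon)\chi$ and $Y^0=Y^1=(1+\chi)/2$. The law is symmetric in the $q+1$ signs, and $\psi_*=0$. Since $\chi\ind X$, we have $(A,Y)\ind X$. Hence $\psi=\E(Y\mid A=1)-\E(Y\mid A=0)=(1-\varepsilon)-\varepsilon$. \hfill$\square$

\subsubsection*{Proof of Proposition~\ref{prop:bal}}

By antisymmetry, $\E(\xi_j\mid A,X_{-j},W)=0$ for every orientation. In (a)--(c) we condition on $V$.

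\medskip
(a) Take $s_j=\sign\{r_j(X_j;V)-r_j(X_j';V)\}$. Then $\xi_j\in[-1,1]$ depends only on $X_j$ and its neighbors. Following \citet{janson2004}, split $J$ into $\Delta+1$ classes, none containing two neighbors. If $i\ne j$ are in the same class $C$, then $\xi_i$ does not depend on $X_j$. Conditioning on $X_{-j}$ for each $j\in C$ in turn, Hoeffding's lemma gives $\E\exp(t\sum_{j\in C}\xi_j)\le e^{t^2|C|/2}$. H\"older's inequality across classes gives $\E e^{tq\xi}\le e^{t^2(\Delta+1)q/2}$. Chernoff's bound completes the proof.

\medskip
(b) Take $s_j=\pm\sign(X_j-X_j')$, according to the direction of monotonicity. Then $\xi_j=\pm\{2\Phi(Z_j)-1\}$, where $\Phi$ is the normal distribution function and $Z_j$ is the standardized residual of $X_j$ given the other benchmarks. The covariance matrix of $(Z_j)$ is the scaled precision matrix. The function $2\Phi-1$ is $\sqrt{2/\pi}$-Lipschitz. So $\xi$ is a centered, $\sqrt{2\Lambda/(\pi q)}$-Lipschitz function of a standard normal vector, and Gaussian concentration applies.

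\medskip
(c) We may suppose $f$ is nondecreasing in the polynomial $p$. Let $\partial_j$ denote half the difference between the values at $x_j=1$ and $x_j=-1$. Let $\sigma_j=\sign(\partial_jp)$, with $\sign(0)=1$ here. It does not depend on $X_j$. Take $s_j=\sigma_j(X_j-X_j')/2$, so that $\xi_j=\sigma_jX_j/2$. For $i\ne j$, averaging over $(X_i,X_j)$ gives
\[
\E(X_i\sigma_iX_j\sigma_j)=\E(\partial_j\sigma_i\,\partial_i\sigma_j)\le\tfrac12\E\{(\partial_j\sigma_i)^2+(\partial_i\sigma_j)^2\}.
\]
Since $\sum_j\E(\partial_j\sigma_i)^2\le I_r(q)$, we obtain $\E\xi^2\le\{1+I_r(q)\}/(4q)$. Now apply Chebyshev's inequality.

\medskip
(d) Use the same orientation under $\P$ and $\P^*$. The conditional law of $X_j'$ under $\P$ is its law under $\P^*$ tilted by $\pi_A$, and $\log\pi_A$ varies by at most $\beta_j$. Tilt instead by $\pi_A^t$ for $t\in[0,1]$. The derivative in $t$ of the mean of $s_j$ is the covariance of $s_j$ and $\log\pi_A$, which is at most $\beta_j/2$ in absolute value. So the two versions of $\xi_j$ differ by at most $\beta_j/2$. Finally, $d\P/d\P^*=2\pi_A\le2$. \hfill$\square$

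\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

The following lemma holds for every law and every orientation.

\begin{lemma}\label{lem:key}
Let $f$ and $g$ be bounded functions of $(A,X,W)$, let $h=f-g$, and let $N_j=\E\{\V(g\mid A,X_{-j},W)\}$. Then
\[
L_j\le N_j+2c\|h\|\sqrt{N_j}+2\E(\xi_j\,h|h|).
\]
\end{lemma}

\begin{proof}
Let $\phi(z)=z|z|$. We use two elementary inequalities:
\begin{equation}\label{eq:phi}
(u-v)^2\le2|\phi(u)-\phi(v)|,\qquad |\phi(z+y)-\phi(z)|\le2|z||y|+y^2 .
\end{equation}
For the first, $|\phi(u)-\phi(v)|$ equals $|u-v||u+v|\ge(u-v)^2$ if $u$ and $v$ have the same sign, and equals $u^2+v^2\ge(u-v)^2/2$ otherwise. The second follows from $\phi'(z)=2|z|$.

Write $h'=h^{(j)}$ and $e=g-g^{(j)}$. Put $u=h+e/2$ and $v=h'-e/2$, so that $u-v=f-f^{(j)}$. Since $\phi$ is increasing, $|\phi(u)-\phi(v)|=s_j\{\phi(u)-\phi(v)\}$. By \eqref{eq:phi},
\[
(f-f^{(j)})^2\le2s_j\{\phi(h)-\phi(h')\}+2|e|(|h|+|h'|)+e^2 .
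\]
Take expectations and divide by two. We have $\E(f-f^{(j)})^2=2L_j$ and $\E e^2=2N_j$. The variables $X_j$ and $X_j'$ are conditionally exchangeable, and $s_j$ is antisymmetric. Hence
\[
L_j\le2\E\{\xi_j\phi(h)\}+2\E(|h||e|)+N_j .
\]

It remains to show that $\E(|h||e|)\le c\|h\|\sqrt{N_j}$. Let $g_1,g_2,g_3$ be independent copies of $g$ given $(A,X_{-j},W)$. Conditioning on $(A,X,W)$ and applying Cauchy--Schwarz,
\[
\{\E(|h||e|)\}^2\le\|h\|^2\,\E(|g_1-g_2||g_1-g_3|).
\]
Let $x,y\ge0$ be the consecutive gaps between the three ordered values. Summing $|g_1-g_2||g_1-g_3|$ over the three choices of the repeated value gives
\[
x^2+3xy+y^2\le\tfrac53(x^2+xy+y^2)=\tfrac56\sum_{i<l}(g_i-g_l)^2 .
\]
The right side has expectation $5N_j$. So $\E(|g_1-g_2||g_1-g_3|)\le5N_j/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:key} with $g=f_X$, so that $\|h\|^2=U$. Further conditioning reduces expected conditional variance, so $N_j\le M_j$. Average over $j$, and use $q^{-1}\sum_j\sqrt{M_j}\le\sqrt M$ and $\E(h^2|\xi|)\le\delta U+B^2\tau$. This proves \eqref{eq:main}.

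For (i), combine \eqref{eq:pyth} and \eqref{eq:main} to get
\[
(1-2\delta)U\le2c\sqrt{UM}+kM+2B^2\tau .
\]
For (ii), multiply \eqref{eq:main} by $K$ to get
\[
(1-2K\delta)U\le2cK\sqrt{UM}+KM+2KB^2\tau .
\]
Both have the form $\lambda u^2\le2xu+y+z$, with $u=\sqrt U$, $\lambda\in(0,1]$, and $z$ the term containing $\tau$. This implies $u\le(x+\sqrt{x^2+y})/\lambda+\sqrt{z/\lambda}$, which gives both claims.

For the last statement, apply Lemma~\ref{lem:key} under $\P^*$, keeping $g=f_X$ as defined under $\P$. Mark the resulting quantities with a star. We have $2\varepsilon\le d\P/d\P^*\le2$, and conditional means minimize squared error. Therefore
\[
L_j\le2L_j^*,\qquad \|h\|_*^2\le\frac{U}{2\varepsilon},\qquad N_j^*\le\|f_X-f_{X_{-j}}\|_*^2\le\frac{M_j}{2\varepsilon}.
\]
Hence $L\le\varepsilon^{-1}(M+2c\sqrt{UM}+2\delta U)+4B^2\tau$. Since $\varepsilon\le1/2$, this is at most $1/\varepsilon$ times the right side of \eqref{eq:main}. The proof of (ii) now applies with $K/\varepsilon$.
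\end{proof}

\section{Proofs of Theorem~\ref{thm:exact} and Proposition~\ref{prop:lower}}\label{app:exact}

For a bounded centered variable $Z$ and $t\in[0,1]$, let
\[
Q_Z(t)=\sup\{\E(ZI):0\le I\le1,\ \E I=t\}.
\]
This is the integral from $0$ to $t$ of the nonincreasing quantile function of $Z$. It is concave and nonnegative, it vanishes at $0$ and $1$, and $\int_0^1(Q_Z')^2=\|Z\|^2$. The supremum is attained by a function $I$ of $Z$.

\subsubsection*{Proof of Theorem~\ref{thm:exact}}

It suffices to prove the inequality conditionally on $(A,X_{-J})$. Averaging and Cauchy--Schwarz then give the result. By a quantile transformation, we may take the benchmarks to be uniform on $(0,1)$. Write $f_X=\E f+\sum_jg_j(X_j)$ with each $g_j$ centered. Let $h=f-f_X$ and $h_j=\E(h\mid X_{-j},W)$. By independence,
\[
\E(h\mid X)=0,\qquad \|h_j\|^2=S_j,\qquad \|g_j\|^2=M_j .
\]

\emph{Step 1: a bound on one slice.} Let $f^{j,t}$ and $h^{j,t}$ denote the functions with $X_j$ set to $t$. For almost every $t$, the variable $h^{j,t}$ is centered. Let $I=I(X_{-j},W)\in[0,1]$ have mean $t$. Monotonicity gives
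\[
(I-\one\{X_j<t\})(f-f^{j,t})\ge0,
\]
because both factors are nonpositive when $X_j<t$ and nonnegative otherwise. Substitute $f-f^{j,t}=h-h^{j,t}+g_j(X_j)-g_j(t)$ and take expectations. This yields
\[
\E(Ih^{j,t})\le\E(Ih_j)+\E\{-g_j(X_j)\one(X_j<t)\}.
\]
Taking the supremum over $I$,
\begin{equation}\label{eq:slice}
Q_{h^{j,t}}(t)\le Q_{h_j}(t)+Q_{-g_j}(t).
\end{equation}
Let $\overline Q$ be the average over $j$ of the right side. It is concave and nonnegative, it vanishes at $0$ and $1$, and $\{\int(\overline Q')^2\}^{1/2}\le\sqrt S+\sqrt M$.

\medskip
\emph{Step 2: most slices are typical.} The $L_1$ distance between two quantile functions equals that between the distribution functions. So
\[
|Q_{h^{j,t}}(t)-Q_h(t)|\le\int_{-B}^B|\P(h>y\mid X_j=t)-\P(h>y)|\,dy .
\]
For each $y$, independence and Bessel's inequality give $\sum_j\V\{\P(h>y\mid X_j)\}\le1/4$. Integrate over $t$, average over $j$, and use \eqref{eq:slice} and Cauchy--Schwarz. We obtain
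\[
\int_0^1(Q_h-\overline Q)_+\le B/\sqrt q .
\]

Suppose $Q_h(t_0)-\overline Q(t_0)=\eta>0$. The function $Q_h$ is $B$-Lipschitz and vanishes at both endpoints, so $t_0$ is at distance at least $\eta/B$ from each. By concavity, $\overline Q\le\overline Q(t_0)$ on one side of $t_0$. On that side, $Q_h(t)-\overline Q(t)\ge\eta-B|t-t_0|$. Thus $\eta^2/(2B)\le B/\sqrt q$. It follows that $Q_h\le\overline Q+\sqrt2Bq^{-1/4}$ everywhere.

\medskip
\emph{Step 3: integration.} The measure $\gamma=-dQ_h'$ on $(0,1)$ is nonnegative, with mass at most $2B$. Integrating by parts twice,
\[
U=\int Q_h\,d\gamma\le\int\overline Q\,d\gamma+2\sqrt2B^2q^{-1/4}=\int\overline Q'Q_h'+2\sqrt2B^2q^{-1/4}.
\]
Cauchy--Schwarz bounds the last integral by $\sqrt U(\sqrt S+\sqrt M)$. \hfill$\square$

\subsubsection*{Proof of Proposition~\ref{prop:lower}}

In each part we take $Y^0=Y^1=F(X,W)$, and the variables $X_1,\dots,X_q,W$ are independent.

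\medskip
(a) Let $\theta=1/(1+\sqrt k)$. Let each $X_j$ be uniform on $(0,\theta)$ and $W$ uniform on $(0,1)$. Set
\[
F=\Big\lfloor\sum_jX_j+W\Big\rfloor-W .
\]
Then $F_X=\sum_jX_j-1/2$, and $F-F_X$ is uniform on $(-1/2,1/2)$. So $B=1/2$, $U=1/12$, and $M=\theta^2/12$. Given $X_j$ and $X_j'$, the difference $|F-F^{(j)}|$ equals one with probability $|X_j-X_j'|$ and is zero otherwise. So $L=\E|X_j-X_j'|/2=\theta/6$. By \eqref{eq:pyth}, $S=(1-\theta)^2/12=kM$. Finally, $U/M=\theta^{-2}$ and $U/L=1/(2\theta)$.

\medskip
(b) Use the function $F$ from (a) with some $k'<k$. Set $\pi_1=1/2+\eta F$ and let $\eta\downarrow0$. Uniformly,
\[
\alpha=2(2A-1)-4\eta F+O(\eta^2),
\]
and the density of $(X,W)$ given $A$, relative to its marginal law, is $1+O(\eta)$. So each of $U,M,S,B^2$ converges to its value in (a) for $\mu$, and does so for $\alpha$ after division by $16\eta^2$. In particular, $S\le kM$ for small $\eta$. By \eqref{eq:ovb}, $(\psi-\psi_*)/(4\eta)\to1/12$. The ratio in the statement therefore tends to $(1+\sqrt{k'})^2$. Balance follows from Proposition~\ref{prop:bal}(a) under $\P^*$ with $\delta/2$, and then from part (d) of that proposition with $\beta_j=O(\eta)$. Let $k'\uparrow k$ and take a diagonal sequence.

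\medskip
(c) Let all variables be uniform signs, and set $F=W\sign(\sum_jX_j)$. It is ordinally separable with scores $WX_j$. We have $F_X=0$, so $M=0$ and $U=B^2=1$. Also $L=\P(\sum_{i\ne j}X_i=0)\ge(2q)^{-1/2}$.

\medskip
(d) Let all variables be Bernoulli$(t)$, and set $F=W\prod_jX_j$. Then $F_X=t\prod_jX_j$, so $U=t^{q+1}(1-t)$ and $M=t^{q+2}(1-t)$. \hfill$\square$

\section{Proofs of Theorem~\ref{thm:fx} and Proposition~\ref{prop:fxlower}}\label{app:fx}

\begin{lemma}\label{lem:cov}
Let $f(x,R)$ and $g(x,R)$ be bounded and nondecreasing in $x\in(0,1)$, with means $\bar f(x)$ and $\bar g(x)$. Suppose $H(x,y)=\cov\{f(x,R),g(y,R)\}\ge0$ for all $x,y$. Then, for $\zeta$ uniform on $(0,1)$,
\[
\int_0^16x(1-x)H(x,x)\,dx\le3\iint H(x,y)\,dx\,dy+\cov\{\bar f(\zeta),\bar g(\zeta)\}.
\]
\end{lemma}

\begin{proof}
Let $t\le x\le s$. The product $\{f(s,R)-f(x,R)\}\{g(x,R)-g(t,R)\}$ is nonnegative. Take its expectation and use $H(s,t)\ge0$. This gives
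\[
H(x,x)\le H(s,x)+H(x,t)+\{\bar f(s)-\bar f(x)\}\{\bar g(x)-\bar g(t)\}.
\]
Exchanging the roles of $f$ and $g$,
\[
H(x,x)\le H(x,s)+H(t,x)+\{\bar g(s)-\bar g(x)\}\{\bar f(x)-\bar f(t)\}.
\]
Choose $t=x\theta$ and $s=x+(1-x)\theta$. Add the two inequalities, multiply by $3x(1-x)$, and integrate over $(x,\theta)\in(0,1)^2$. After a change of variables, the terms in $H$ on the right contribute
\[
3\iint(1-|x-y|)H(x,y)\,dx\,dy\le3\iint H .
\]

Write the increments of $\bar f$ and $\bar g$ as Stieltjes integrals. The remaining terms equal $\iint w(u,v)\,d\bar f(u)\,d\bar g(v)$, where $w$ is symmetric and, for $u\le v$,
\begin{align*}
w(u,v)&=3\int_u^vx(1-x)\Big(\frac ux-\frac{v-x}{1-x}\Big)_+dx\\
&=3\int_u^v\{u(1-v)-(x-u)(v-x)\}_+\,dx .
\end{align*}
Here the bracket in the first line is the length of the set of $\theta$ with $t<u$ and $s>v$. On the other hand,
\[
\cov\{\bar f(\zeta),\bar g(\zeta)\}=\iint\{\min(u,v)-uv\}\,d\bar f(u)\,d\bar g(v).
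\]
So it suffices to show that $w(u,v)\le u(1-v)$.

Let $\ell=v-u$. Since $u(1-v)\le(1-\ell)^2/4$, substituting $x=u+\ell z$ gives
\[
\frac{w(u,v)}{u(1-v)}\le3\ell\int_0^1\Big\{1-\frac{4\ell^2}{(1-\ell)^2}z(1-z)\Big\}_+dz .
\]
If $\ell\ge1/2$, the integral is at most $\int_0^1\{1-4z(1-z)\}\,dz=1/3$, so the ratio is at most one. If $\ell<1/2$, the right side equals $3\ell-2\ell^3/(1-\ell)^2$. This is at most one exactly when $1-5\ell+7\ell^2-\ell^3\ge0$. For $\ell<1/2$, that polynomial is at least $1-5\ell+6.5\ell^2$, which is positive because its discriminant is $-1$.
\end{proof}

\subsubsection*{Proof of Theorem~\ref{thm:fx}}

Fix $j$ and condition on $(A,X_{-j})$. Then $X_j$ is a nondecreasing function of $\zeta_j$, which is uniform and independent of $R$. Regard $f=-\alpha$ and $g=\mu$ as functions of $(\zeta_j,R)$. In both treatment arms, $-\alpha$ is an increasing function of $\pi_1$. So $f$ and $g$ are nondecreasing in $R$, and association gives $H\ge0$. In particular, $b=H(\zeta_j,\zeta_j)\ge0$. By \eqref{eq:ovb} and the definition of $D_j$,
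\[
\E\cov\{\bar f(\zeta_j),\bar g(\zeta_j)\}=\psi_{-j}-\psi,\qquad \E\iint H=-D_j,
\]
where the outer expectations are over $(A,X_{-j})$.

Suppose $X_j$ moves $\pi_1$ and $\mu$ in the same direction. Replacing $\zeta_j$ by $1-\zeta_j$ if necessary, Lemma~\ref{lem:cov} applies. Taking expectations gives \eqref{eq:fx}.

Suppose the directions are opposite. The law of total covariance, applied in two orders, gives
\[
\int H(x,x)\,dx+\cov\{\bar f(\zeta_j),\bar g(\zeta_j)\}=\iint H+\E\{\cov(f,g\mid R)\}.
\]
The last term is nonpositive, since $f$ and $g$ are oppositely monotone in $\zeta_j$. Hence $\E b\le|D_j|+|\psi-\psi_{-j}|$, and \eqref{eq:fx} holds with $\omega_j=1$.

Averaging \eqref{eq:fx} over $j$ gives $\E(\omega b)\le(1+3k)M_\psi$. Next, $b\le b\omega/\kappa+b(1-\omega/\kappa)_+$. Since $\alpha$ has constant sign given $A$,
\[
b\le\tfrac12\operatorname{range}(Y)\,\E(|\alpha-\alpha_X|\mid A,X)\le\operatorname{range}(Y)/\pi_A(X).
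\]
This proves \eqref{eq:fx2}. \hfill$\square$

\medskip
We also verify the two cases stated after the theorem. The average of $6x(1-x)$ over a subinterval of $[0,1]$ of length $\ell$ is at least $\ell(3-2\ell)$. This is at least $p(3-2p)$ for $\ell\in[p,1]$, which gives the discrete case. For \eqref{eq:omega}, note that $\omega_j\in[0,3/2]$, that $\E(\omega_j\mid A,X_{-j})=1$, and that $\omega_j$ depends on the benchmarks only through $X_j$ and its neighbors. The proof of Proposition~\ref{prop:bal}(a) then applies to $1-\omega_j$.

\subsubsection*{Proof of Proposition~\ref{prop:fxlower}}

Let $X_0$ be uniform on $(0,1)$; it is a covariate but not a benchmark. Let $X_1,\dots,X_q,W$ be uniform on $(0,1/2)$, with all variables independent. Put $t=\sum_{j=0}^qX_j$, $F=\lfloor t+W\rfloor$, $Y^0=Y^1=F$, and $\pi_1=1/2+\eta F$. Then $W$ is exchangeable with each benchmark.

Let $R$ be the conditional rank of $W$ given $(A,X)$. Then $F=\lfloor t\rfloor+\one\{R>1-p_A(t)\}$, where $p_A(t)=\P(F=\lfloor t\rfloor+1\mid A,X)$ is nondecreasing in $t$ between consecutive integers. So $F$ is nondecreasing in $t$ and in $R$, and Assumption~\ref{as:mono} holds.

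Let $\eta\downarrow0$. As in the proof of Proposition~\ref{prop:lower}(b), the quantities $\psi-\psi_*$, $\psi_{-j}-\psi$ and $-D_j$, divided by $4\eta$, converge to the values of $U$, $M_j$ and $S_j$ for $F$ at $\eta=0$. By exchangeability, $S_j=M_j$ there. Because $X_0$ is uniform, shifting $t+W$ by an independent amount $z$ with $|z|\le1$ changes $F$ by one with probability $|z|$. Therefore, with primes denoting independent copies,
\[
U=\tfrac12\E|W-W'|=\tfrac1{12},\qquad U+M_j=\tfrac12\E|W+X_j-W'-X_j'|=\tfrac7{60}.
\]
The second value uses the mean absolute deviation of a sum of four standard uniform variables, which is $7/15$. So $M_j=1/30$ and $U/M_j=5/2$.

Finally, the limit of $b/(4\eta)$ is a function of the fractional part of $t$, which is independent of $X_j$. The limit of $\omega_j$ is a function of $X_j$ with mean one. So $\E(\omega_jb)/\E(b)\to1$. \hfill$\square$

\section{Proof of Proposition~\ref{prop:est}}\label{app:est}

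Condition on the training sample. For functions $v$ of $(A,T)$, we have $\E\{v(1)-v(0)\}=\E(\alpha_Tv)$ and $\E(Yv)=\E(\mu_Tv)$. It follows that
\[
\E\widehat\lambda^f_T=\|f_T\|^2-\|\widehat f_T-f_T\|^2,\qquad \E\widehat\varphi=\psi-\E\{(\widehat\alpha_X-\alpha_X)(\widehat\mu_X-\mu_X)\}.
\]
Also $M(f)=\|f_X\|^2-q^{-1}\sum_j\|f_{X_{-j}}\|^2$. So all conditional biases are $o_{\P}(n^{-1/2})$. By boundedness and positivity, each estimated score converges to its target in $L_2$. Chebyshev's inequality then shows that $(\P_n-\E)$ applied to the difference is $o_{\P}(n^{-1/2})$. Hence the estimators of $\psi$, $M(\alpha)$ and $M(\mu)$ are asymptotically linear, with scores $\varphi$, $\varphi_\alpha$ and $\varphi_\mu$. The delta method completes the proof. \hfill$\square$

\end{document}
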